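\documentclass[aps,prd,twocolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\def\GeV{{~\textrm{GeV}}}
\def\TeV{{~\textrm{TeV}}}
\def\km{{~\textrm{km}}}
\def\cm{{~\textrm{cm}}}
\def\yr{{~\textrm{yr}}}
\def\GW{{~\textrm{GW}}}

\title{High-energy neutrino fluxes from the showers of supermassive dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the high-energy ($E>50\GeV$) neutrino flux from charm made in
the hadronic showers that follow dark matter annihilation in the Sun and the
Earth. Existing calculations omit this source. Its yield is proportional to
the dark matter mass $m_X$, so the flux measures the annihilation power,
whatever the mass above about $10^{11}\GeV$. We derive an analytic lower
bound on the spectrum in a shower model normalized to accelerator data. At
$m_X=10^{16}\GeV$ the solar yield is 70 times the one previously used for
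supermassive particles, and several hundred times the total QCD multiplicity
of the annihilation jets. Published muon flux limits restrict the hadronic
annihilation power at the center of the Earth to about $3\GW$, four orders of
magnitude below the heat flow bound. We estimate the normalization to be
uncertain by a factor of three.
\end{abstract}

\maketitle

\section{Introduction}

Dark matter that was never in thermal equilibrium can be far heavier than a
thermal relic. Gravitational production at the end of inflation, for example,
favors masses near $10^{12}\GeV$ \cite{CKR}. If such particles scatter
strongly on nuclei, in which case they are called simpzillas, they collect in
the Sun and the Earth and annihilate there.

Albuquerque, Hui and Kolb (AHK) \cite{AHK} estimated the resulting neutrino
signal. Crotty \cite{Crotty} added a full treatment of propagation and
oscillations, and Ref.~\cite{AdlH} derived limits from early IceCube data.
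In these papers the neutrinos come from top quarks in the two annihilation
jets, and their number grows as $m_X^{1/2}$. The flux at fixed annihilation
power then falls with the mass.

Modern calculations \cite{WimpSim,charon} treat the jets much more
accurately, and now include electroweak radiation \cite{BRW}. They too take
the high-energy neutrinos from the jets alone. Light hadrons are regarded as
stopped, and the showers they start are not followed \cite{charon}. Those
showers have been studied as a source of low-energy neutrinos from meson
decay at rest \cite{Rott,Bernal,PPPC}. Pospelov and Ray \cite{PR} applied
this idea to the Earth, which they showed to be brighter than the Sun when
capture is saturated. For masses below the weak scale, their stopped-pion
signal reaches species making up $10^{-4}$ of the dark matter. For
supermassive particles, the standard bound on annihilation in the Earth comes
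from its heat flow \cite{MBB,BBGL}.

In this paper we treat the core of the Sun or the Earth as a beam dump. The
annihilation energy must pass through the TeV range on its way to becoming
heat, and collisions in that range produce charm at a measured rate. Charm
from secondary collisions is familiar in accelerator beam dumps \cite{SHiP},
but to our knowledge it has not been included for captured dark matter.

We find that it supplies most of the high-energy neutrinos for
$m_X\gtrsim10^{12}\GeV$. The main results are the spectrum (\ref{main}), the
solar event rate (\ref{sunrate}) and the limit (\ref{limit}). The calculation
is analytic. Its inequalities hold within the model of sections III and IV,
whose inputs are measurements or estimates identified as they appear.

\section{Initial hadron flux}

As in Refs.~\cite{AHK,Crotty}, we assume annihilation into quarks or gluons,
so that each event releases an energy $W\simeq2m_X$ in hadrons. We write
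$M_{12}=m_X/10^{12}\GeV$, and $\sigma_{-24}$ for the scattering cross section
in units of $10^{-24}\cm^2$. The species makes up a fraction $f$ of the local
dark matter.

Our fluxes depend only on the power $L=W\Gamma_A$, where $\Gamma_A$ is the
annihilation rate. In equilibrium $L=m_X\Gamma_C$, with $\Gamma_C$ the
capture rate. To compare with earlier work we keep the capture rates of AHK,
which give for the Sun
\begin{equation}
\label{Lsun}
\frac{L_\odot}{\textrm{GeV s}^{-1}}=10^{29}f\times
\begin{cases}
7.3, & \sigma_{-24}\ge20M_{12},\\
2.0\,\sigma_{-24}/M_{12}, & \sigma_{-24}\ll M_{12}.
\end{cases}
\end{equation}
Capture by the Earth saturates for $\sigma_{-24}\gtrsim4\times10^3M_{12}$, at
\begin{equation}
\label{Learth}
L_\oplus=8\times10^{24}f\GeV~\textrm{s}^{-1}=1.3\times10^6f\GW .
\end{equation}

The yield above $50\GeV$ used in Ref.~\cite{Crotty}, summed over flavors, is
\begin{equation}
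\label{old}
N_\nu^{\rm top}=2\times10^4\sqrt{M_{12}} .
\end{equation}
It is based on an $x^{-3/2}$ fragmentation function \cite{Hill}, which gives
$2.8\times10^5\sqrt{M_{12}}$ top quarks. Color coherence makes the true
multiplicity much smaller (see, e.g., \cite{BK}). In QCD it scales as
\cite{ESW}
\begin{equation}
\label{mult}
N_h\propto\alpha_s^{\,b}\exp\left(c/\sqrt{\alpha_s}\right),
\end{equation}
where $b=0.57$ and $c=2.48$ for six flavors. We normalize to 35 hadrons at
the $Z$ pole and use $\alpha_s^{-1}=8.47+1.11\ln(W/m_Z)$. This gives
$N_h\approx3\times10^4$ at $m_X=10^{12}\GeV$ and $2\times10^5$ at
$10^{16}\GeV$. The jets thus contain fewer hadrons of all kinds than
Eq.~(\ref{old}) requires top quarks.

For our own calculation we need just one consequence of Eq.~(\ref{mult}).
Hadrons below $10^6\GeV$ carry at most $N_h\times10^6\GeV$ in total, which is
a small part of $W$ when $m_X\gtrsim10^{11}\GeV$. We work in this mass range
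from now on.

\section{Hadron interactions}

\subsection{Shower model}

Nucleons, kaons and charged pions collide long before they can decay. Energy
leaves the hadronic shower mainly through $\pi^0$ decay. In dense matter even
the $\pi^0$ collides first \cite{AMZ} if its energy exceeds
\begin{equation}
E_*=\frac{m_{\pi^0}\lambda}{c\tau_{\pi^0}} ,
\end{equation}
where $\lambda$ is the interaction length and $c\tau_{\pi^0}=25$~nm. In the
solar core, a density of $150$~g~cm$^{-3}$ and a cross section of 20~mb per
nucleon give $\lambda=0.55\cm$ and $E_*=30\TeV$. In iron at
$13$~g~cm$^{-3}$, $\lambda=12.3\cm$ \cite{PDG} and $E_*=660\TeV$. The growth
of the cross sections with energy would lower $E_*$ and raise our flux.

We use a single effective hadron species. A secondary of energy $E$ goes on
to collide with probability
\begin{equation}
\label{h}
h(E)=1-\frac{p}{1+E/E_*} ,
\end{equation}
where $p=0.3$ is the electromagnetic share of the energy at $E\ll E_*$. The
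energy fractions $x$ of the secondaries follow the scaling distribution
\begin{equation}
\label{kernel}
x\frac{dN}{dx}=\theta(1-x)^{\theta-1} .
\end{equation}
This conserves energy and has $\theta$ hadrons per unit rapidity. We take
$\theta=4$, which is typical of beam energies of tens of TeV. The result will
turn out to depend very little on this choice.

\subsection{Number of collisions}

Let $n(E)$ be the mean number of collisions per unit $\ln E$ in the whole
shower, and define $J(E)=En(E)/W$. We obtain $J$ by following one path
through the shower, the ``tagged fragment'' of Ref.~\cite{Bertoin}.

Choose an initial hadron with probability equal to its share of $W$. At each
collision, choose a secondary with probability equal to its $x$. The product
of these probabilities telescopes, so any given particle of energy $E$ lies
on the path with probability $E/W$. Hence $J(E)$ is exactly the mean number
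of collisions on the path per unit $\ln E$.

Along the path $\ln E$ falls by independent steps $\Delta=-\ln x$, where $x$
has the probability density on the right of Eq.~(\ref{kernel}). The density
$g(\Delta)$ has the Laplace transform
\begin{equation}
\hat g(a)=\langle x^a\rangle=\prod_{j=1}^{\theta}\frac{j}{j+a} .
\end{equation}
For $\theta=4$ it follows that
\begin{equation}
\xi\equiv\langle\Delta\rangle=\frac{25}{12},\qquad
\kappa\equiv\frac{\langle\Delta^2\rangle}{\xi^2}=1.33 .
\end{equation}

First ignore decays. For a path starting at $E_0$, let $u(t)$ be the density
of later collisions at $t=\ln(E_0/E)$. Its transform is $\hat g/(1-\hat g)$,
with poles at $a=0$, $-5$ and $(-5\pm i\sqrt{15})/2$. Therefore
\begin{equation}
\label{renewal}
u(t)=\frac1\xi+O\!\left[(E/E_0)^{5/2}\right] .
\end{equation}
The shower forgets its starting energy within about a decade. The leading
term is the analogue of the $1/(\xi E)$ collision density of neutrons in a
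moderator.

Decays multiply $u$ by the mean product of the factors $h$ along the path.
Given that the path visits $E$, its last $k$ steps have the joint density
\begin{equation}
g(\Delta_1)\cdots g(\Delta_k)\,\frac{u(t-S_k)}{u(t)} ,
\end{equation}
where $S_k=\Delta_1+\dots+\Delta_k$ and $S_0=0$. The ratio is bounded at
large $t$ and tends to one, so the steps read backwards are also independent.
Since $1-h\le pE_*/E$, the product of the $h$ converges, and for
$E_0\to\infty$
\begin{equation}
\label{Jexact}
J(E)=\frac1\xi\left\langle\prod_{k=0}^\infty h\!\left(Ee^{S_k}\right)
\right\rangle .
\end{equation}

We now bound this expression. Put $\ell=-\ln(1-p)$. The function $-\ln(1-pv)$
is convex and so is at most $\ell v$ for $0\le v\le1$. Thus
\begin{equation}
-\ln h(Ee^t)\le\phi(t)\equiv\frac{\ell}{1+Ee^t/E_*} .
\end{equation}
Let $U(t)$ be the mean number of indices $k\ge0$ with $S_k\le t$. For
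independent, identically distributed positive steps, Lorden's inequality
\cite{Lorden} states that $U(t)\le t/\xi+\kappa$. As $\phi$ decreases to
zero,
\begin{align}
\Big\langle\sum_k\phi(S_k)\Big\rangle
&=\int_0^\infty U(t)\,[-\phi'(t)]\,dt\nonumber\\
&\le\kappa\phi(0)+\frac1\xi\int_0^\infty\phi(t)\,dt\nonumber\\
&\le\kappa\ell+\frac\ell\xi\ln\left(1+\frac{E_*}{E}\right).
\end{align}
Applying $\langle e^{-X}\rangle\ge e^{-\langle X\rangle}$ to
Eq.~(\ref{Jexact}) gives $J\ge J_0$, with
\begin{align}
\label{J0}
J_0(E)&=\frac{(1-p)^\kappa}{\xi}\left(1+\frac{E_*}{E}\right)^{-\ell/\xi}
\nonumber\\
&=0.30\left(1+\frac{E_*}{E}\right)^{-0.171}.
\end{align}

This is independent of $m_X$, so the number of collisions at any fixed energy
is proportional to $W$. The exponent agrees with the value $0.15$--$0.2$
known from the energy dependence of the hadronic fraction in calorimeters
\cite{Gabriel}. The normalization is stable: at $E=E_*/15$ we find
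$J_0=0.19$, $0.19$ and $0.17$ for $\theta=3$, $4$ and $8$.

\subsection{Energies beyond accelerators}

We will use $J_0$ only below $10^5\GeV$, while the LHC reaches an equivalent
beam energy of $10^8\GeV$. By Eq.~(\ref{renewal}), the details of collisions
above $10^8\GeV$ are unimportant. We need only that the energy stays in
hadrons and does not jump past the range of interest. We estimate three such
losses.

First, $\eta$ mesons decay before colliding up to about $700E_*$. They
convert roughly $3\%$ of the energy to photons in each of about three
generations. Second, radiative decays of resonances remove about $0.5\%$ per
generation, or $8\%$ in all for a shower starting at the Planck scale. Third,
Eq.~(\ref{kernel}) gives a probability of about $10^{-2}\theta/\xi$ for a
path to jump from above $10^8\GeV$ to below $10^6\GeV$. This is $5\%$ even
for $\theta=15$. We allow for all three by multiplying $J_0$ by $f_0=0.8$.

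\section{Charmed hadron interactions}

\subsection{Production}

The fraction of the beam energy given to charmed hadrons in one collision is
$\epsilon=\Sigma/\sigma_{\rm inel}$. Here
$\Sigma=2\sigma_{c\bar c}\langle x\rangle$, and $x$ is the laboratory energy
fraction of one charmed hadron.

Fixed-target data are fitted by $d\sigma/dx_F\propto(1-|x_F|)^n$. We have
$2x=x_F+(x_F^2+4m_T^2/s)^{1/2}$, with transverse mass $m_T\simeq2.1\GeV$.
Since $\langle|x_F|\rangle=1/(n+2)$, convexity gives
\begin{equation}
\label{SigFT}
\Sigma\ge\sigma_{c\bar c}\left[\frac1{(n+2)^2}+\frac{4m_T^2}{s}\right]^{1/2}.
\end{equation}
At a collider $x=m_Te^y/\sqrt s$. If the rapidity distribution is symmetric
and largest at $y=0$, then $\langle\cosh y\rangle$ is smallest when the
distribution is flat. Its half-width is then
$y_m=\sigma_{c\bar c}/[2(d\sigma/dy)_0]$, so
\begin{equation}
\label{SigC}
\Sigma\ge2\sigma_{c\bar c}\frac{m_T}{\sqrt s}\frac{\sinh y_m}{y_m} .
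\end{equation}

\begin{table}[t]
\caption{\label{charm} Charm production by protons, per target nucleon. The
last column is the bound (\ref{SigFT}) or (\ref{SigC}) at the central values.
The errors on $\sigma_{c\bar c}$ range from about $10\%$ to $40\%$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$E$ (TeV) & $\sigma_{c\bar c}$ ($\mu$b) & Shape & $\Sigma$ ($\mu$b)\\
\hline
0.40 \cite{NA27,LW} & 18 & $n=4.9$ & 3.8\\
0.92 \cite{HERAB} & 49 & $n=7.5$ & 7.1\\
21 \cite{PHENIX} & 551 & $(d\sigma/dy)_0=119~\mu$b & 25
\end{tabular}
\end{ruledtabular}
\end{table}

The values in Table~\ref{charm} are described by
$\Sigma=6~\mu\textrm{b}\,(E/\textrm{TeV})^{1/2}$. We freeze $\Sigma$ above
$20\TeV$, although it continues to rise. Most shower particles are pions. At
fixed-target energies they make about as much charm as protons, with a harder
spectrum \cite{LW}, and their inelastic cross section stays below about 30~mb
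up to $20\TeV$. We therefore adopt
\begin{equation}
\label{eps}
\epsilon(E)=2\times10^{-4}\left[\min(E/\textrm{TeV},20)\right]^{1/2}.
\end{equation}

We use the same $\epsilon$ in iron, which is conservative. The inelastic
cross section of iron is 20--25 times 30~mb. The charm cross section scales
as $A^\alpha$, which is a factor of 31 for the pion-beam value $\alpha=0.85$
of SELEX \cite{SELEX} and 56 for the more usual $\alpha=1$ \cite{LW}.

The energy-weighted mean of $x$ is $\bar x=\langle x^2\rangle/\langle
x\rangle$, where $\langle x^2\rangle=1/[(n+2)(n+3)]+m_T^2/s$. The two
fixed-target entries give $\bar x\le0.23$ and $0.17$. We approximate the
distribution by placing all the charm energy at $x=1/5$. Wherever
$J_0\epsilon$ is a rising power $E^\beta$, ignoring the spread in $x$ lowers
the result, because $x^{-\beta}$ is convex. The production spectrum is then
\begin{equation}
\label{C}
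C(E)\equiv\frac{E^2}{W}\frac{dN_c}{dE}=f_0\,J_0(5E)\,\epsilon(5E).
\end{equation}
Below we use only the fact that $C$ does not decrease with $E$.

\subsection{Energy losses}

A charmed hadron may scatter before it decays, but the charm quark survives
and keeps much of its energy \cite{RS}. We use an average hadron with
$m_D=1.87\GeV$, lifetime $\tau_D=0.55$~ps, and branching ratio $B=0.09$ into
each of $\nu_e$ and $\nu_\mu$ \cite{PDG}. It scatters with a cross section of
20~mb per nucleon and retains an energy fraction $z$ of mean $\bar z=1/2$.
For mesons this is a faster energy loss than that of Ref.~\cite{charon}.

A flight at energy $E$ ends in decay with probability $P(E)=1/(1+E/E_D)$,
where $E_D=m_D\lambda_D/c\tau_D$ and $\lambda_D$ is the interaction length.
Let $G(E)$ be the spectrum of all flights, normalized like $C$. It obeys
\begin{equation}
G(E)=C(E)+\left\langle z\,[1-P(E/z)]\,G(E/z)\right\rangle_z .
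\end{equation}
Both $C$ and $1-P$ are nondecreasing, and $z\le1$. The $k$th term of the
iterated solution is therefore at least $C(E)\{\bar z[1-P(E)]\}^k$. Summing
the series, the spectrum of decays satisfies
\begin{equation}
\label{D}
P(E)G(E)\ge\frac{C(E)}{1+E/E_c},\qquad E_c=\frac{E_D}{1-\bar z}.
\end{equation}
We find $E_c=125\GeV$ in the Sun. Scaling by the density, which ignores the
favorable effect of nuclear shadowing, gives $1.45\TeV$ in the Earth.

\subsection{Decays}

We give the neutrino its approximate mean rest-frame energy, $0.52\GeV$. Its
share $w$ of the laboratory energy is then uniform between $0$ and $w_0=5/9$.
Define
\begin{equation}
\label{Ydef}
\frac{dN_\nu}{dE}=\frac{W}{E^2}\,Y(E)
\end{equation}
for $\nu_\mu+\bar\nu_\mu$. The $\nu_e+\bar\nu_e$ spectrum is the same. From
Eq.~(\ref{D}),
\begin{align}
Y(E)&=B\left\langle w\,P(E/w)\,G(E/w)\right\rangle_w\nonumber\\
&\ge B\,C(E/w_0)\left\langle\frac{w^2}{w+E/E_c}\right\rangle_w\nonumber\\
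&\ge B\,C(E/w_0)\,
\frac{\langle w^2\rangle^2}{\langle w^3\rangle+\langle w^2\rangle E/E_c} .
\end{align}
The last step is the Cauchy--Schwarz inequality. We insert $\langle
w^2\rangle=w_0^2/3$, $\langle w^3\rangle=w_0^3/4$ and Eq.~(\ref{C}). The
prefactor is $4w_0Bf_0/9$, and we obtain
\begin{equation}
\label{main}
Y(E)\ge Y_0(E)=0.0178\,\frac{J_0(9E)\,\epsilon(9E)}{1+E/E_b} .
\end{equation}
Here $E_b=3w_0E_c/4$, which we round down to $50\GeV$ in the Sun and
$600\GeV$ in the Earth.

Table~\ref{yield} lists $Y_0$. We have left out bottom production,
$D_s\to\tau\nu_\tau$, and charm photoproduction in the electromagnetic part
of the shower. Each of these adds to the flux.

\begin{table}[t]
\caption{\label{yield} The yield (\ref{main}) in units of $10^{-7}$, and the
quantities entering the muon flux (\ref{muflux}) from the Earth. The cross
section is averaged over $\nu$ and $\bar\nu$ \cite{CSMS}. $K$ is in units of
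$10^{-16}\GeV^{-1}$.}
\begin{ruledtabular}
\begin{tabular}{rcccccc}
$E$ (GeV) & $Y_0^\odot$ & $Y_0^\oplus$ & $\sigma_{cc}$ (pb) & $P_\mu$ & $T$
& $K$\\
\hline
50 & 1.74 & 1.9 & & & & \\
100 & 1.84 & 2.8 & 0.49 & $5.6\times10^{-9}$ & 0.96 & 0.15\\
200 & 1.75 & 3.9 & 1.0 & $2.2\times10^{-8}$ & 0.99 & 0.42\\
500 & 1.45 & 5.2 & 2.5 & $1.2\times10^{-7}$ & 0.99 & 1.25\\
1000 & 1.18 & 5.7 & 4.9 & $4.1\times10^{-7}$ & 0.98 & 2.3\\
2000 & 0.93 & 5.6 & 9.5 & $1.3\times10^{-6}$ & 0.96 & 3.4\\
5000 & 0.43 & 3.2 & 22 & $4.9\times10^{-6}$ & 0.91 & 2.8\\
10000 & 0.23 & 1.9 & 39 & $1.2\times10^{-5}$ & 0.84 & 1.9
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Neutrino interactions and oscillations}

We count only neutrinos that escape without scattering. In the Sun this
fraction is $e^{-E/E_k}$, with $E_k=130\GeV$ for neutrinos and $200\GeV$ for
antineutrinos \cite{Crotty}. We apply these values to all flavors, although
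the Sun is slightly more transparent to $\nu_\tau$.

The source has flavor composition $(1,1,0)$. By unitarity, oscillations
multiply the $\nu_\mu$ flux by $P_{e\mu}+P_{\mu\mu}=1-P_{\tau\mu}$. The
vacuum phases between the Sun and the Earth average out for a broad spectrum.
If a $\nu_\tau$ leaves the Sun in mass state $i$ with probability $p_i$, then
\begin{equation}
P_{\tau\mu}=\sum_ip_i|U_{\mu i}|^2\le\max_i|U_{\mu i}|^2\le0.6
\end{equation}
for the measured mixing matrix \cite{PDG}. At least $40\%$ of the $\nu_\mu$
flux therefore remains, whatever the matter effects in the Sun.

From the center of the Earth the transmitted fraction is
\begin{equation}
T(E)\simeq e^{-1.35\,{\cal N}\sigma_{cc}}\cos^2(20\GeV/E).
\end{equation}
Here ${\cal N}=3.3\times10^{33}\cm^{-2}$ is the nucleon column, the factor
$1.35$ includes neutral currents, and the cosine describes
$\nu_\mu\to\nu_\tau$ oscillations over one Earth radius.

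\section{Neutrino flux at Earth}

At a distance $d$ the flux in each source flavor, before propagation, is
\begin{equation}
\frac{d\Phi}{dE}=\frac{L}{4\pi d^2}\frac{Y(E)}{E^2}.
\end{equation}
The mass enters only through $L$.

\subsection{Results for the Sun}

Table~\ref{yield} gives $\int Y_0\,dE/E^2=3.4\times10^{-9}\GeV^{-1}$ above
$50\GeV$. Adding the two flavors, one annihilation produces at least
\begin{equation}
\label{new}
N_\nu^{\rm shower}=1.4\times10^4\,M_{12}
\end{equation}
such neutrinos.

This overtakes even the overestimate (\ref{old}) at $2\times10^{12}\GeV$, and
is 70 times larger at $10^{16}\GeV$. The gain over a modern jet calculation
is much greater. At $10^{16}\GeV$ there are about 700 shower neutrinos for
every hadron counted by Eq.~(\ref{mult}). If one jet hadron in twenty is
charmed, the shower neutrinos outnumber those from the jets by roughly 50 at
$10^{12}\GeV$ and $10^5$ at $10^{16}\GeV$.

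We next use the idealized detector of Ref.~\cite{Crotty}, which records every
charged-current event above $50\GeV$ in $1\km^3$ of ice. It contains
$N_T=5.5\times10^{38}$ nucleons. We write $\sigma_{cc}=\hat\sigma E$, with
$\hat\sigma=6.8$ and $3.3$ for $\nu$ and $\bar\nu$ in units of
$10^{-39}\cm^2/\textrm{GeV}$. The mean of $Y_0^\odot$ over the event spectrum
exceeds $\bar Y=1.7\times10^{-7}$, so the $\nu_\mu+\bar\nu_\mu$ rate obeys
\begin{align}
\label{sunrate}
R_\mu&\ge0.4\,\frac{L_\odot N_T\bar Y}{4\pi d^2}\,\frac12
\sum_{\nu,\bar\nu}\hat\sigma\,{\rm E}_1\!\left(\frac{50\GeV}{E_k}\right)
\nonumber\\
&=180\yr^{-1}\,\frac{L_\odot}{10^{29}\GeV~\textrm{s}^{-1}} .
\end{align}
The two exponential integrals are $0.73$ and $1.04$.

For $f=1$ and saturated capture this is $1.3\times10^3$ events per year at
every mass. The rates of Refs.~\cite{AHK,Crotty} fall as $m_X^{-1/2}$ in the
same regime. Away from saturation, Eq.~(\ref{Lsun}) gives
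$R_\mu\gtrsim350\,\sigma_{-24}/M_{12}$ per year. This exceeds the background
of two events per year adopted in Ref.~\cite{Crotty} for
\begin{equation}
\label{reach}
m_X\lesssim1.7\times10^{14}\,\sigma_{-24}\GeV .
\end{equation}

The reach is linear in the cross section, whereas the yield (\ref{old}) gives
a power $2/3$. For example, the $\nu_\mu$ rate of AHK,
$1.6\times10^{-22}\sqrt{M_{12}}\,\Gamma_A$ without oscillations, leads to
$4\times10^{13}\sigma_{-24}^{2/3}\GeV$. Like those earlier results,
Eq.~(\ref{reach}) is an idealized sensitivity and not an experimental limit.

\subsection{Results for the Earth}

The Earth is transparent at TeV energies, and charmed hadrons lose energy
more slowly in its core. The natural signal is upgoing muons.

A muon with energy loss rate $a_\mu+b_\mu E_\mu$ has the range
$b_\mu^{-1}\ln(1+b_\mu E_\mu/a_\mu)$. In rock
$a_\mu\simeq2.5$~MeV~cm$^2$/g and $b_\mu\simeq4\times10^{-6}$~cm$^2$/g. We
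take $E_\mu/E$ to be uniform, which is softer than the true distribution. The
number of muons reaching the detector per neutrino is then
\begin{equation}
P_\mu(E)=\frac{N_A\sigma_{cc}}{b_\mu}
\left[\left(1+\frac1r\right)\ln(1+r)-1\right],
\end{equation}
where $r=b_\mu E/a_\mu$ and $N_A$ is the number of nucleons per gram. The
muon flux satisfies
\begin{equation}
\label{muflux}
\Phi_\mu\ge\frac{L_\oplus}{4\pi R_\oplus^2}\int K\,d\ln E,\qquad
K=\frac{Y_0^\oplus P_\mu T}{E}.
\end{equation}
We keep only $100\GeV\le E\le10\TeV$. The trapezoidal rule applied to
Table~\ref{yield} gives $8.6\times10^{-16}\GeV^{-1}$ for the integral. With
$1\GW=6.24\times10^{18}\GeV~\textrm{s}^{-1}$,
\begin{equation}
\Phi_\mu\gtrsim330\km^{-2}\yr^{-1}\,\frac{L_\oplus}{1\GW}.
\end{equation}

Super-Kamiokande \cite{SK} and AMANDA exclude muon fluxes above about
$10^3\km^{-2}\yr^{-1}$ from the center of the Earth, for wimp masses above a
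few hundred GeV (see the summary in Ref.~\cite{IC1}). The Super-Kamiokande
search counts through-going muons in a cone about the nadir. It depends
little on the spectrum once the signal lies inside the cone, as it does at
our energies. We conclude that
\begin{equation}
\label{limit}
L_\oplus\lesssim3\GW\qquad(m_X\gtrsim10^{11}\GeV).
\end{equation}
IceCube has improved on AMANDA by an order of magnitude or more
\cite{IC1,IC10}. This suggests a limit of $0.3\GW$ or below, but establishing
it requires the detector response, and we do not claim it here.

For comparison, the heat flow of the Earth is 44~TW, of which
Ref.~\cite{MBB} allows 20~TW to come from dark matter. Melting of the inner
core gives a further thermal bound \cite{CD}, but a source at the level
(\ref{limit}) has little thermal effect. For a conductivity of
$100$~W~m$^{-1}$~K$^{-1}$ it warms the core by only 6~K at a radius of
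$400\km$.

Equation~(\ref{limit}) assumes nothing about capture or equilibrium. It
applies to any steady central source of hadrons above $10^6\GeV$, including
the decay of captured particles and the hadronic part of sufficiently hot
Hawking radiation \cite{Acevedo}. If capture is saturated and in equilibrium
with annihilation, Eq.~(\ref{Learth}) gives
\begin{equation}
f\lesssim2\times10^{-6}.
\end{equation}
The heat flow gives $f\lesssim2\times10^{-2}$ under the same assumptions. The
new bound is also about forty times below the fraction reached with stopped
pions at low masses \cite{PR}. For an annihilation cross section near the
unitarity limit, Eq.~(22) of AHK shows that equilibrium holds at this power
up to $m_X\sim10^{16}\GeV$.

\section{Conclusions}

Most of the high-energy neutrinos from supermassive dark matter in the Sun or
the Earth are made in the surrounding matter, after the annihilation jets
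have formed. Their number is proportional to the mass, and their spectrum is
set by collisions at energies where charm production has been measured. The
solar signal at saturated capture is consequently independent of the mass.
Existing muon data limit the hadronic annihilation power in the Earth to a
few gigawatts.

The linear scaling follows from energy conservation and the reinteraction of
neutral pions. The normalization depends on a simplified shower model, on
charm cross sections with errors of up to $40\%$, and on the unmeasured
energy loss of charmed hadrons. We judge it to be good to a factor of three,
which would still leave Eq.~(\ref{limit}) more than three orders of magnitude
below the heat flow bound. A shower simulation with charm production would
sharpen it.

For a species that makes up all the dark matter and scatters elastically,
underground detectors remain more sensitive to the cross section until they
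run out of flux near $10^{19}\GeV$ \cite{DEAP}. The neutrino signal does not
have that limitation, since it depends on the captured mass and not on the
number of particles.

\end{document}
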